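\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\intr}{\mathit{int}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\X}{\mathcal{X}}

\title{Knowability Is Undecidable:\\ Logic and Topology for the Learning Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjorndahl and \"Ozg\"un interpret knowability as topological interior, and point out that this reading is unreliable for statements about knowledge: acquiring evidence for such a statement can make it false. Determining which formulas can really come to be known whenever they are true is van Benthem's \emph{learning problem}. For one agent it is decidable. We prove that for two agents it is undecidable, in both topological and relational semantics. Indeed, no decidable set separates the formulas that one fixed announcement always makes common knowledge from those that, in some finite model, no evidence at all can make known. We then determine the exact complexity of the problem. It is $\Sigma^0_1$-complete when information arrives by public announcement, whether or not the announcement may depend on the situation, and $\Pi^1_2$-complete when it arrives as arbitrary evidence. The lower bounds hold for formulas of basic epistemic logic of bounded modal depth.
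\end{abstract}

\section{Introduction}

It is an old question whether every truth can be known, and Fitch's argument shows that the answer is no: if $p$ is true and you do not know it, then that very fact is beyond your knowledge \cite{fitch}. Van Benthem recast this as an observation about informational change \cite{vB}. Learning alters what is known, and so it can falsify the statement one set out to learn. The task that remains is to say which statements are safe, in the sense that whenever they are true, some true information would bring the agent to know them. This is the \emph{learning problem}.

Two lines of research meet in this problem. In the topological tradition of Moss and Parikh \cite{MP}, evidence is an open set of worlds. Bjorndahl and \"Ozg\"un \cite{BO}, building on \cite{Bj}, read the interior modality $\Box$ as ``knowable'' and use it to define belief. They note that $\Box\phi$ can hold although $\phi$ could never be known, and they leave this discrepancy for later work. In dynamic epistemic logic, Balbiani et al.\ \cite{APAL} read ``knowable'' as ``known after an announcement'', and leave the characterization of the knowable formulas open. The single-agent case is well understood \cite{vB,HI}. Yamada \cite{Y} has recently obtained multi-agent characterizations for static notions of unknowability.

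We show that the dynamic problem has no effective solution once there are two agents (Theorem~\ref{thm:main}). It does not matter whether the goal is belief, knowledge or common knowledge, whether the information is a formula or an arbitrary piece of evidence, or whether models are required to be finite (Corollary~\ref{cor:all}). These choices do affect the \emph{degree} of unsolvability. The formulas that can be learned from announcements form a $\Sigma^0_1$-complete set (Theorem~\ref{thm:re}). Those that can be learned from evidence form a $\Pi^1_2$-complete set (Theorem~\ref{thm:pi}).

The closest earlier results concern logics that have a quantifier over announcements in the object language. Arbitrary public announcement logic is undecidable \cite{FvD,AvDF}, and with common knowledge its satisfiability problem is $\Sigma^1_1$-hard \cite{GK}. The logic of the operator ``known after some announcement'' is undecidable for at least three agents \cite{LK}. From \cite{FvD,AvDF,GK} we borrow the ideas of coding a tiling by the agents' partitions and of testing its geometry by deleting worlds; letting one agent survey the whole grid goes back to \cite{FvD}. In the learning problem, however, the input has no quantifier, and the same formula is both the hypothesis and the goal. Our main tool, Proposition~\ref{pro:red}, turns an axiom scheme into a single such formula. It also merges finitely many conflicting announcements into one.

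Section~\ref{sec:def} introduces the models and four notions of knowability. Section~\ref{sec:und} presents the reduction and the undecidability results, and Section~\ref{sec:ev} treats arbitrary evidence. Section~\ref{sec:dis} concludes. The longer proofs are in Appendix~\ref{app}.

\section{Knowledge, Knowability, and Learning}\label{sec:def}

Fix a finite set of agents. Except in Proposition~\ref{pro:one}, it contains two distinct agents $a$ and $b$. Formulas are given by
$$\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid K_i\phi\mid\Box\phi,$$
where $p$ ranges over a countably infinite set of variables and $i$ over the agents. We write $\hat K_i$ for $\neg K_i\neg$. A formula without $\Box$ is called \emph{epistemic}. An \emph{$i$-formula} is a Boolean combination of formulas of the form $K_i\phi$.

\subsection{Topological models}

We use the multi-agent semantics of van Ditmarsch, Knight and \"Ozg\"un \cite{vDKO}, in slightly different notation. A \textbf{model} consists of a topological space $X$, a valuation $v$, and for each agent an equivalence relation $\sim_i$ on $X$ whose classes, the \emph{$i$-cells}, are open. A \textbf{scenario} is a pair $(x,U)$ with $x\in U$ and $U$ open; we call $U$ its \emph{range}. The Boolean clauses are standard, and
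$$
\begin{array}{lcl}
(x,U)\models p&\text{iff}&x\in v(p)\\
(x,U)\models K_i\phi&\text{iff}&(y,U)\models\phi\text{ for all }y\in U\text{ with }y\sim_i x\\
(x,U)\models\Box\phi&\text{iff}&x\in\intr(\val{\phi}^U),
\end{array}
$$
where $\val{\phi}^U=\{y\in U:(y,U)\models\phi\}$. By passing to a subspace we may always assume that a given scenario has range $X$. Under a fixed range, $i$-formulas are constant on $i$-cells. Hence every Boolean combination of $a$-formulas and $b$-formulas has an open extension.

The case of one agent with one cell is the setting of \cite{BO}, where belief in $\phi$ is expressed by $K\neg\Box\neg\Box\phi$. A model is \textbf{relational} if its topology is discrete. In such models $\Box\phi$ is equivalent to $\phi$, and we recover the usual semantics of multi-agent $\mathsf{S5}$.

As in \cite{Bj}, announcing $\psi$ shrinks the range from $U$ to $U^\psi=\intr(\val{\psi}^U)$. Let $\phi^\psi$ be obtained from $\phi$ by recursively replacing $K_i\theta$ with $K_i(\Box\psi\to\theta^\psi)$. An induction on $\phi$ gives the first of the following facts, and the second follows from it:
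\begin{equation}\label{eq:rel}
\val{\phi}^{U^\psi}=U^\psi\cap\val{\phi^\psi}^U,\qquad (U^\psi)^\theta=U^{\Box\psi\wedge\theta^\psi}.
\end{equation}
In particular, two successive announcements amount to one.

\subsection{Four notions of knowability}

\begin{definition}\label{def:four}
Over a class of models (all models, if none is mentioned), a formula $\phi$ is
\begin{itemize}
\item \textbf{discoverable} if for every scenario $(x,U)$ satisfying $\phi$ there is an open $V$ with $x\in V\subseteq U$ and $(x,V)\models K_a\phi$;
\item \textbf{learnable} if $V$ can always be chosen of the form $U^\psi$;
\item \textbf{uniformly learnable} if a single $\psi$ serves for all scenarios satisfying $\phi$;
\item \textbf{publishable} if there is a single such $\psi$ for which, in addition, $\val{\phi}^{U^\psi}=U^\psi$ in all these scenarios.
\end{itemize}
\end{definition}

Each notion implies the ones above it. The first is knowability through effort in the sense of \cite{MP}. Over relational models, the second and third are the local and uniform learnability of \cite{vB}, and the second is the knowability of \cite{APAL}. The fourth is especially strong: after the announcement $\phi$ is true everywhere, and so is common knowledge.

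The formula $\Box p\wedge\neg K_ap$ implies its own interior, yet it is not discoverable. With one agent such failures can be detected effectively. The following is implicit in \cite{Geo,BOV}; we include a short proof for comparison.

\begin{proposition}\label{pro:one}
If $a$ is the only agent, then discoverability and learnability coincide and are decidable, both over all models and over relational models.
\end{proposition}

\section{The Learning Problem Is Undecidable}\label{sec:und}

A truth that cannot be learned must withstand every announcement. In this respect it resembles an axiom scheme, which must withstand every substitution. We first make this resemblance precise, and then apply it to schemes that describe a grid.

\subsection{From schemes to single formulas}

Reserve three variables $f$, $q$ and $r$. A point is a \emph{flag} if it satisfies $f$, and is \emph{solid} otherwise. Put
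$$\dm{i}\theta=\hat K_i(\neg f\wedge\theta),\qquad [i]\theta=\neg\dm{i}\neg\theta,\qquad F=\hat K_bf.$$
A \textbf{scheme} is a formula $\beta=[a]\beta'$, where $\beta'$ is built from variables by Boolean connectives, $\dm{a}$ and $\dm{b}$. We write $\beta(\chi)$ for the result of substituting $\chi$ for $q$, and $\beta(Q)$ for $\beta$ evaluated with $q$ true exactly on the set $Q$. A \textbf{specification} is a pair $(\sigma,\beta)$ consisting of an epistemic $a$-formula $\sigma$ and a scheme $\beta$.

The role of the flags is simple. If an announcement removes the flags from just those $b$-cells where $\chi$ fails, then $F$ afterwards records where $\chi$ was true. Checking $\beta(F)$ after the announcement is then the same as checking $\beta(\chi)$ before it.

Given a specification, let $m$ be the nesting depth of modalities in $\beta$, and define the formulas in Table~\ref{tbl:red}. The last of them, $\phi_{\sigma,\beta}$, says that either a Moore sentence holds together with $\sigma^*$, or a violation of the scheme is visible nearby. The agent can never know the first alternative. So she can learn $\phi_{\sigma,\beta}$ only by exposing a violation.

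\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
$N\theta$&$\dm{a}\theta\vee\dm{b}\theta$&Neighbour\\
$Z\theta$&$\dm{b}N^m\theta$&Zone\\
$\nu$&$\neg\beta(F)$&Violation\\
$\gamma$&$Z\nu\vee\dm{a}N^{2m+1}\nu$&Nearby violation\\
$\sigma^*$&$\sigma\wedge\dm{a}\top\wedge[a]\neg N^m\neg(F\wedge K_b(f\to K_af))$&Supply of flags\\
$\alpha$&$K_br\wedge\hat K_a\neg r\wedge\sigma^*$&Moorean alternative\\
$\phi_{\sigma,\beta}$&$\alpha\vee\gamma$&\\
\bottomrule
\end{tabular}
\caption{The formula associated with a specification}\label{tbl:red}
\end{table}

\begin{proposition}\label{pro:red}
Let $(\sigma,\beta)$ be a specification and let $\phi=\phi_{\sigma,\beta}$.
\begin{enumerate}
\item If $\{\sigma\}\cup\{\beta(\chi):\chi\text{ a $b$-formula}\}$ is unsatisfiable, then $\phi$ is publishable.
\item If at every scenario satisfying $\sigma$ there is a union $Q$ of $b$-cells for which $\beta(Q)$ is false, then $\phi$ is discoverable.
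\item If a model satisfies $\alpha$ at some scenario and $\beta(F)$ at all scenarios, then $\phi$ is not discoverable over that model.
\end{enumerate}
\end{proposition}

The delicate point is the uniformity in part 1. Different parts of a model may violate different instances of $\beta$, and so make conflicting demands on the same flag. The proof selects, by a greedy rule expressible in the language, a set of violations that can be exposed simultaneously. Every violation that is passed over lies close to a selected one, which is why $\gamma$ asks only for a violation nearby.

\subsection{Schemes for a grid}

A \textbf{tile system} is a triple $\TT=(T,R_1,R_2)$ with $T$ finite and $R_1,R_2\subseteq T^2$. Let $e_1=(1,0)$ and $e_2=(0,1)$. A \textbf{tiling} is a map $\tau:\N^2\to T$ such that $(\tau(z),\tau(z+e_s))\in R_s$ for all $z$ and $s=1,2$. It is \emph{periodic} if it factors through $(\mathbb Z/n\mathbb Z)^2$ for some $n\geq2$.

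\begin{theorem}[\cite{Berger,GuKo}; see also \cite{BGG}]\label{thm:til}
The set of tile systems with no tiling is $\Sigma^0_1$-complete. No decidable set contains it and is disjoint from the set of tile systems with a periodic tiling.
\end{theorem}

We represent positions of the grid by $b$-cells, and links between positions by $a$-cells. One further $a$-cell, the \emph{hub}, meets every position. Take new variables $h$, $p_t$ for $t\in T$, and $\out_s,\inn_s$ for $s=1,2,3$; the index $3$ is needed only in Section~\ref{sec:ev}. Put
$$P_t=K_b\Big(p_t\wedge\bigwedge_{t'\neq t}\neg p_{t'}\Big),\qquad E_s\theta=\dm{b}(\out_s\wedge\dm{a}(\inn_s\wedge\theta)),\qquad A_s\theta=\neg E_s\neg\theta.$$
For a word $\pi$ over $\{1,2,3\}$, let $E_\pi$ and $A_\pi$ be the corresponding strings of operators. Thus $E_{12}=E_1E_2$, and the empty word $\varepsilon$ gives the empty string. Let $\Loc$ be the $b$-formula
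$$\bigvee_{t\in T}\Big(P_t\wedge\bigwedge_{s=1,2}A_s\!\!\bigvee_{(t,t')\in R_s}\!\!P_{t'}\Big)\ \wedge\ \bigwedge_{s=1,2}(E_s\top\wedge A_s\dm{b}h)\ \wedge\ \bigwedge_{s=1,2,3}(\dm{b}\out_s\wedge\dm{b}\inn_s).$$
The geometry is imposed by formulas of the form
$$I(\pi,\rho,s)\ =\ E_\pi(q\wedge\dm{b}\inn_s)\to A_\rho[b](\out_s\to\dm{a}(\inn_s\wedge q)).$$
Informally, this says that the end of each $\rho$-walk has an $s$-link to the end of each $\pi$-walk. It is phrased so that deleting points from a correct grid cannot falsify it.

\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(H$_s$)&$E_s(q\wedge\dm{b}h)\to\dm{a}(h\wedge q)\quad(s=1,2)$&Successors meet the hub\\
(G)&$I(12,2,1)$&Squares close\\
\bottomrule
\end{tabular}
\caption{The grid conditions}\label{tbl:grid}
\end{table}

With the conditions of Table~\ref{tbl:grid}, define
$$\sigma_\TT=\dm{a}h\wedge[a](h\to\Loc),\qquad \beta_\TT=[a]\big(h\to(\mathrm H_1)\wedge(\mathrm H_2)\wedge(\mathrm G)\big),\qquad \phi_\TT=\phi_{\sigma_\TT,\beta_\TT}.$$
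The formula $\phi_\TT$ is epistemic, mentions only $a$ and $b$, and is computable from $\TT$. Its modal depth does not depend on $\TT$. Since it is a Boolean combination of $a$-formulas and $b$-formulas, $\phi_\TT\to\Box\phi_\TT$ is valid. In the static sense of \cite{BO}, then, $\phi_\TT$ is knowable whenever it is true.

\subsection{Technical results}

\begin{theorem}\label{thm:main}
If $\TT$ has no tiling, then $\phi_\TT$ is publishable. If $\TT$ has a tiling, then $\phi_\TT$ is not discoverable over relational models. If $\TT$ has a periodic tiling, then $\phi_\TT$ is not discoverable over finite relational models.
\end{theorem}

Together with Theorem~\ref{thm:til}, this immediately gives:

\begin{corollary}\label{cor:all}
Let $\mathcal K$ be a set of epistemic formulas that contains all the publishable ones, and whose members are all discoverable over finite relational models. Then $\mathcal K$ is undecidable.
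\end{corollary}

This covers the four notions of Definition~\ref{def:four} over any class that includes the finite relational models. It also covers their variants in which the goal is that everyone know $\phi$, that $\phi$ be common knowledge, or that $a$ believe $\phi$ in the sense of \cite{BO}. For the last of these, note that knowledge implies belief and that the two agree in relational models. It follows too that the knowability logic of \cite{LK}, which expresses the learnability of $\phi$ as the validity of one formula, is undecidable already for two agents.

\begin{theorem}\label{thm:re}
Learnability, uniform learnability and publishability are $\Sigma^0_1$-complete, both over all models and over relational models. This remains true for epistemic formulas in two agents.
\end{theorem}

\begin{corollary}
Over relational models, no computable function of a uniformly learnable formula $\phi$ bounds the length of the shortest announcement that witnesses its uniform learnability.
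\end{corollary}

\begin{proof}
Given such a bound, there would be only finitely many candidates $\psi$, up to renaming the variables that do not occur in $\phi$. By \eqref{eq:rel}, a candidate works iff $\phi\to\psi\wedge(K_a\phi)^\psi$ is valid over relational models. Multi-agent $\mathsf{S5}$ is decidable, so uniform learnability would be too.
\end{proof}

\section{Knowability through Arbitrary Evidence}\label{sec:ev}

An announcement can test a scheme only on a definable set. Evidence can test it on any set of $b$-cells, and this allows a scheme to express well-foundedness. The effect on complexity is considerable.

A \textbf{marked system} is a tile system together with sets $O,M\subseteq T$. A tiling $\tau$ is \textbf{good} if $\tau(0,0)\in O$ and there is no infinite sequence $i_1<i_2<\cdots$ with $\tau(i_n,i_{n+1})\in M$ for all $n$. (For related problems on infinite pictures at this level of complexity, see \cite{Finkel}.)

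\begin{lemma}\label{lem:good}
The set of marked systems with a good tiling is $\Sigma^1_2$-hard.
\end{lemma}

To detect the forbidden sequences, we use the third kind of link to lead from position $(i,j)$ to every position $(j,k)$ with $k>j$. Conditions (J1)--(J4) of Table~\ref{tbl:wf} generate these links, with $r$ marking the origin. Condition (W) forbids an infinite walk along them through marked positions.

\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(J1)&$r\to I(2,\varepsilon,3)$&First link\\
(J2)&$I(312,2,3)$&Next row\\
(J3)&$I(32,\varepsilon,3)$&Raise the target\\
(J4)&$I(3,1,3)$&Move the source\\
(W)&$\neg\big(\dm{a}(h\wedge q)\wedge[a](h\wedge q\to\bigvee_{t\in M}p_t\wedge E_3(q\wedge\dm{b}h))\big)$&Well-foundedness\\
\bottomrule
\end{tabular}
\caption{Additional conditions for marked systems}\label{tbl:wf}
\end{table}

In (W), the disjunction over $M$ is conjoined as a whole with the $E_3$-formula. Let $\sigma'$ be $\sigma_\TT\wedge\dm{a}(h\wedge r\wedge\bigvee_{t\in O}P_t)$. Let $\beta'$ be $[a](h\to\delta)$, where $\delta$ is the conjunction of all the conditions in Tables~\ref{tbl:grid} and~\ref{tbl:wf}.

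\begin{proposition}\label{pro:good}
If the marked system has no good tiling, then $\phi_{\sigma',\beta'}$ is discoverable. Otherwise it is not discoverable over relational models.
\end{proposition}

Although discoverability quantifies over all open subsets of all spaces, a failure of it always has a countable witness (Lemma~\ref{lem:ls}). This yields a matching upper bound.

\begin{theorem}\label{thm:pi}
Discoverability is $\Pi^1_2$-complete, both over all models and over relational models. This remains true for epistemic formulas in two agents of bounded modal depth.
\end{theorem}

Comparing this with Theorem~\ref{thm:re}, we see that some epistemic formulas are discoverable but not learnable, in contrast to Proposition~\ref{pro:one}. Moreover, since logical equivalence is computably enumerable, the discoverable formulas cannot be described as those equivalent to a member of some computably enumerable class of normal forms.

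\section{Conclusion and Discussion}\label{sec:dis}

The interior modality records that evidence for $\phi$ exists. Whether $\phi$ survives the acquisition of evidence is a separate matter. For one agent, the difference can be settled by examining finitely many announcements that are read off from $\phi$. For two agents it cannot be settled by any algorithm, even among formulas for which $\phi\to\Box\phi$ is valid.

This bears on responses to Fitch's argument that restrict the knowability thesis to a class of well-behaved statements. On each of the dynamic readings considered here, a decidable restriction must either admit a statement that can be true yet unknowable, or exclude a statement that is knowable whenever it is true. If knowability is understood in terms of arbitrary evidence, the same holds of every computably enumerable restriction.

Two questions remain. Our formulas use more variables as the tile system grows, and we have not determined whether one variable suffices. Also, Corollary~\ref{cor:all} shows that it is undecidable whether a formula can always be made common knowledge by an announcement chosen to suit the scenario, but we have not determined the exact degree of that problem.

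\appendix
\section{Proofs}\label{app}

\subsection{The first-order translation}\label{app:fo}

A model with a chosen base is a two-sorted first-order structure, with one sort for points and one for basic open sets. First-order sentences express that these sets form a base, that each $\sim_i$ is an equivalence relation with open cells, and, if desired, that singletons are open. Conversely, any structure satisfying these sentences determines a model.

Truth at $(x,X)$ has a computable first-order translation, in which $\Box\phi$ says that $\phi$ holds throughout some basic neighbourhood of $x$. Hence our logic is compact, and unsatisfiability of a computable set of formulas is a $\Sigma^0_1$ condition on an index for that set. Both statements hold over all models and over relational models.

\subsection{The reduction: Proposition \ref{pro:red}}

Fix a model and a range $U$; cells are understood to be intersected with the range. Join two solid points by an edge when they are related by $\sim_a$ or $\sim_b$, and measure distance in this graph. A solid point satisfies $N^n\theta$ iff some solid point within distance $n$ satisfies $\theta$.

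The \emph{zone} of a solid point $x$ is the set of $b$-cells that contain a solid point within distance $m$ of $x$. Thus $Z\theta$ holds exactly on the cells in the zones of solid $\theta$-points. We use two facts.
\begin{itemize}
\item[(Z1)] Solid points whose zones share a cell are within distance $2m+1$.
\item[(Z2)] Let $x$ be solid, and let the open set $V\subseteq U$ contain all solid points within distance $m$ of $x$. Let $Q$ be a union of $b$-cells, and suppose that a cell in the zone of $x$ has a flag in $V$ iff it is contained in $Q$. Then $(x,V)\models\beta(F)$ iff $(x,U)\models\beta(Q)$.
\end{itemize}
The first is clear. The second holds because $\beta$ has depth $m$ and its modalities range over solid points only.

\begin{lemma}\label{lem:self}
The set $V=\val{\gamma}^U$ is open, and $\val{\gamma}^V=V$.
\end{lemma}

\begin{proof}
The set is open because $\gamma$ is the disjunction of a $b$-formula and an $a$-formula. Let $x$ be a solid point with $(x,U)\models\nu$. All cells in its zone lie in $V$, by the first disjunct of $\gamma$. All solid points within distance $2m+1$ of $x$ lie in $V$, by the second. So $(x,V)\models\nu$ by (Z2).

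Every $y\in V$ is $b$-related to a solid point within distance $m$ of such an $x$, or $a$-related to a solid point within distance $2m+1$ of such an $x$. The connecting path lies in $V$, so $(y,V)\models\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:red}]
(1) By compactness, there are $b$-formulas $\chi_1,\dots,\chi_n$ such that $\sigma\to\bigvee_k\neg\beta(\chi_k)$ is valid. Define
\begin{align*}
C_0&=\nu,\\
C_k&=\sigma^*\wedge\neg\beta(\chi_k)\wedge\neg N^{2m+1}(C_0\vee\dots\vee C_{k-1})\qquad(1\le k\le n),\\
\psi&=\neg\Big(K_af\wedge\bigvee_{k=1}^n(ZC_k\wedge\neg\chi_k)\Big).
\end{align*}
Fix a model and a range $U$, and let $V=\val{\psi}^U$. This set is open, so $V=U^\psi$. Only points satisfying $K_af$ are removed. In particular, the graph of solid points is unchanged. By (Z1) and the definition of $C_k$, no $b$-cell satisfies both $ZC_j$ and $ZC_k$ with $j\neq k$.

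We claim that if $x$ is solid and $(x,U)\models C_k$ for some $k\geq0$, then $(x,V)\models\nu$. If $k=0$, nothing is removed from the zone of $x$, and (Z2) applies. If $k\geq1$, then by $\sigma^*$ each cell in the zone of $x$ contains a flag, and all its flags satisfy $K_af$. The cell satisfies $ZC_k$ and no other $ZC_j$. So it keeps all its flags if it satisfies $\chi_k$, and loses all of them otherwise. As $(x,U)\models\neg\beta(\chi_k)$, the claim follows from (Z2).

Now suppose $(y,U)\models\phi$. We show that $y\in V$ and $(y,V)\models\gamma$.
\begin{itemize}
\item If $y$ satisfies $Z\nu$, then nothing is removed from its $b$-cell. By the claim for $k=0$, $(y,V)\models Z\nu$.
\item If $y$ satisfies $\dm{a}N^{2m+1}\nu$, then $K_af$ is false at $y$, so $y\in V$. By the claim for $k=0$, $(y,V)\models\dm{a}N^{2m+1}\nu$.
\item If $y$ satisfies $\alpha$, choose a solid $x\sim_ay$ in $U$. Its existence shows that $y\in V$. The point $x$ satisfies $\sigma^*$, and hence $\neg\beta(\chi_k)$ for some $k$. Either $x$ satisfies $C_k$, or it is within distance $2m+1$ of a solid point satisfying some $C_j$ with $j<k$. In both cases the claim gives $(y,V)\models\dm{a}N^{2m+1}\nu$.
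\end{itemize}
By Lemma~\ref{lem:self}, $y\in V^\gamma$, and $\gamma$ holds throughout $V^\gamma$ under that range. The same is therefore true of $\phi$. By \eqref{eq:rel}, $V^\gamma=U^{\Box\psi\wedge\gamma^\psi}$, and the formula $\Box\psi\wedge\gamma^\psi$ does not depend on the scenario. So $\phi$ is publishable.

(2) Let $(y,U)\models\phi$. If $y$ satisfies $\gamma$, apply Lemma~\ref{lem:self}. Otherwise it satisfies $\alpha$. Choose a solid $x\sim_ay$ in $U$, and a union $Q$ of $b$-cells such that $\beta(Q)$ is false at $(x,U)$. Obtain $V$ from $U$ by removing the points outside $Q$ that satisfy $K_af$.

The set $V$ is a union of intersections of $a$-cells with $b$-cells, so it is open. It contains $y$ and all solid points. By $\sigma^*$ and (Z2), $(x,V)\models\nu$. Hence every point of $V$ that is $a$-related to $y$ satisfies the second disjunct of $\gamma$, and $(y,V)\models K_a\phi$.

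(3) Here $\nu$, and therefore $\gamma$, is false at every scenario. So $K_a\phi$ implies $K_a\alpha$, which implies both $K_ar$ and $\hat K_a\neg r$. Thus $K_a\phi$ is false at every scenario, although $\phi$ is true at one.
\end{proof}

\subsection{Tilings and announcements: Theorems \ref{thm:main} and \ref{thm:re}}\label{app:til}

From now on ``cell'' means $b$-cell unless otherwise specified. Write $u\to_su'$ if some solid $\out_s$-point of the cell $u$ is $a$-related to some solid $\inn_s$-point of the cell $u'$. For a $b$-formula $\chi$, the formula $E_s\chi$ holds in $u$ iff $\chi$ holds in some $u'$ with $u\to_su'$.

Given a scenario $(x,X)$, a \emph{hub point} is a solid $h$-point that is $a$-related to $x$, and a \emph{hub cell} is a cell containing a hub point. If $x$ satisfies $\sigma_\TT$, then there is a hub cell, and all hub cells satisfy $\Loc$.

\begin{lemma}\label{lem:tile}
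If $\{\sigma_\TT\}\cup\{\beta_\TT(\chi):\chi\text{ a $b$-formula}\}$ is satisfiable, then $\TT$ has a tiling.
\end{lemma}

\begin{proof}
Suppose the set holds at $(x,X)$. Call a cell \emph{reachable} if it can be reached from a hub cell by zero or more steps along $\to_1$ and $\to_2$.

Let $\chi$ be a $b$-formula and $s\in\{1,2\}$. If a hub cell satisfies $E_s\chi$, then by $\Loc$ it satisfies $E_s(\chi\wedge\dm{b}h)$, so by (H$_s$) some hub cell satisfies $\chi$. Applying this repeatedly to $E_\pi\chi$ shows that every $b$-formula true in a reachable cell is true in some hub cell. Equivalently, every $b$-formula true in all hub cells is true in all reachable cells.

In particular, every reachable cell satisfies $\Loc$ and all instances of (G) by $b$-formulas. Since reachable cells contain solid $\inn_1$-points and solid $\out_1$-points, it follows that they all satisfy
\begin{equation}\label{eq:com}
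E_1E_2\chi\to A_2E_1\chi\qquad\text{for every $b$-formula }\chi.
\end{equation}

Take a hub cell $u_{0,0}$. Using $\Loc$, choose cells $u_{i,j}$ with
\begin{equation}\label{eq:comb}
u_{i,0}\to_1u_{i+1,0},\qquad u_{i,j}\to_2u_{i,j+1}\qquad(i,j\in\N).
\end{equation}
Let $\tau(i,j)$ be the unique $t$ such that $P_t$ holds in $u_{i,j}$. By $\Loc$, $\tau$ respects $R_2$.

For $R_1$, fix $i,j$ and let $t=\tau(i+1,j)$. The cell $u_{i,0}$ satisfies $E_1E_2^jP_t$. By \eqref{eq:com} and induction on $k\le j$, the cell $u_{i,k}$ satisfies $E_1E_2^{j-k}P_t$. So $u_{i,j}$ satisfies $E_1P_t$, and $\Loc$ gives $(\tau(i,j),t)\in R_1$.
\end{proof}

Conversely, given a tiling $\tau$, we build a relational model $\X_\tau$. Let $G=\N^2$. If $\tau$ is periodic, we may instead take $G=(\mathbb Z/n\mathbb Z)^2$. Let $\Lambda=\{f,h\}\cup\{\out_s,\inn_s:s=1,2,3\}$, and let the set of points be $X=G\times\Lambda$.
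\begin{itemize}
\item Each variable $\lambda\in\Lambda$ is true exactly on $G\times\{\lambda\}$. The variable $p_t$ is true at $(z,\lambda)$ iff $\tau(z)=t$, and $r$ is true there iff $z=(0,0)$. Other variables are false.
\item The $b$-cells are the sets $\{z\}\times\Lambda$, which we identify with the elements $z\in G$.
\item The $a$-cells are $G\times\{h\}$, the pairs $\{(z,\out_s),(z+e_s,\inn_s)\}$ for $s=1,2$, and singletons for the remaining points.
\item For any other agent, the relation is equality.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is no tiling, Lemma~\ref{lem:tile} and Proposition~\ref{pro:red}(1) show that $\phi_\TT$ is publishable.

Suppose $\tau$ is a tiling. In $\X_\tau$, under the range $X$, every cell satisfies $\Loc$ and has exactly one flag, whose $a$-cell is a singleton. Also, $G$ has more than one element. Hence $\alpha$ holds at $((0,0),h)$. By Proposition~\ref{pro:red}(3), it remains to verify the conditions of Table~\ref{tbl:grid}, with $F$ for $q$, at every scenario $((z,h),V)$.

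The antecedent of (H$_s$) implies that both $(z+e_s,f)$ and $(z+e_s,h)$ lie in $V$. The latter point then witnesses the consequent. For (G) we use a general observation.
\begin{itemize}
\item[($*$)] Suppose that, in the full model, $(z_2,\out_s)\sim_a(z_1,\inn_s)$ whenever a $\pi$-walk from $z$ ends in $z_1$ and a $\rho$-walk from $z$ ends in $z_2$. Then $I(\pi,\rho,s)$, with $F$ for $q$, holds at every scenario $((z,h),V)$.
\end{itemize}
Indeed, walks in $V$ are walks in the full model. The antecedent supplies an endpoint $z_1$ with $(z_1,f)$ and $(z_1,\inn_s)$ in $V$. Each $\out_s$-point considered in the consequent has the form $(z_2,\out_s)$, and so is $a$-related to $(z_1,\inn_s)$.

For (G) we have $z_1=z+e_1+e_2$ and $z_2=z+e_2$, so ($*$) applies. If $\tau$ is periodic, the model can be taken finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:re}]
Hardness follows from Theorems~\ref{thm:til} and~\ref{thm:main}. For the upper bounds we use \eqref{eq:rel} and Section~\ref{app:fo}. A formula $\phi$ is learnable iff the computable set
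$$\{\phi\}\cup\{\neg(\Box\psi\wedge(K_a\phi)^\psi):\psi\text{ a formula}\}$$
is unsatisfiable. It is uniformly learnable iff $\phi\to\Box\psi\wedge(K_a\phi)^\psi$ is valid for some $\psi$. It is publishable iff, for some $\psi$, the following first-order statement holds in all models of the class: every $\phi$-point satisfies $\Box\psi$, and if there is a $\phi$-point, then all $\Box\psi$-points satisfy $\phi^\psi$. All three conditions are $\Sigma^0_1$.
\end{proof}

\subsection{Arbitrary evidence: the lower bound}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Let $S\subseteq\N$ be $\Sigma^1_2$. By the normal form theorem \cite{Rogers}, there are trees $D_e^\xi\subseteq\N^{<\omega}$, decidable uniformly in $e\in\N$ and the oracle $\xi\in2^\omega$, such that $e\in S$ iff $D_e^\xi$ has no infinite branch for some $\xi$.

Enumerate $\N^{<\omega}$ computably and without repetition as $w_0,w_1,\dots$, with each sequence after its proper prefixes. Given $e$ and $\xi$, define bits $x_l$ and $y_l$ as follows. Let $x_l=1$ iff $l$ is a power of $2$. Let $y_l=1$ iff $l=2^n+2^k$, where $w_k\in D_e^\xi$ is an immediate extension of $w_n$. By uniqueness of binary expansions, $D_e^\xi$ has an infinite branch iff there is a sequence $i_1<i_2<\cdots$ with
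\begin{equation}\label{eq:chain}
x_{i_n}=y_{i_n+i_{n+1}}=1\qquad\text{for all }n.
\end{equation}

From $e$ we can construct a Turing machine, with a one-way infinite tape and a read-only track over $\{0,1\}^3$, that runs forever iff this track has the form $(\xi_l,x_l,y_l)_{l\in\N}$ just described. We now apply the standard simulation of machines by origin-constrained tilings, in which rows are successive configurations and there is no tile for the halting state (see \cite{BGG}). It gives a tile system and a set $O$, with each tile carrying a letter of $\{0,1\}^3$. The bottom rows of the tilings with $\tau(0,0)\in O$ spell exactly the tracks on which the machine runs forever.

Add four bits $c,x,y,y'$ to each tile, subject to the following constraints.
\begin{itemize}
\item The bit $c$ is $1$ on tiles in $O$, is constant along rows, and is $0$ on any tile placed above another. Thus it marks the bottom row.
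\item If $c=1$, then $x$ and $y$ agree with the second and third components of the tile's letter.
\item $x(i,j+1)=x(i,j)$ and $y(i+1,j)=y'(i,j)=y(i,j+1)$.
\end{itemize}
Each tiling with origin in $O$ extends uniquely to these bits, with $x(i,j)=x_i$ and $y(i,j)=y_{i+j}$. Let $M$ consist of the tiles with $x=y=1$. By \eqref{eq:chain}, a good tiling exists iff $e\in S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:good}]
Suppose that $(x,X)$ satisfies $\sigma'$, and satisfies $\beta'(Q)$ for every union $Q$ of cells. We construct a good tiling. By Proposition~\ref{pro:red}(2), this proves the first assertion.

Taking $Q$ to be a single cell in (H$_s$) shows that each $\to_s$-successor of a hub cell is a hub cell, for $s=1,2$. Choose $u_{0,0}$ to contain a hub point satisfying $r\wedge\bigvee_{t\in O}P_t$, and choose cells $u_{i,j}$ as in \eqref{eq:comb}. All of these are hub cells. Let $\tau(i,j)$ be the tile of $u_{i,j}$.

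Suppose that $I(\pi,\rho,s)$ holds in a cell $u$ for all $Q$, and that walks of types $\pi$ and $\rho$ lead from $u$ to hub cells $u'$ and $u''$ respectively. By $\Loc$, these cells contain solid $\inn_s$-points and solid $\out_s$-points. Taking $Q=u'$ therefore gives $u''\to_su'$. We apply this five times.
\begin{itemize}
\item By (G) and induction on $j$, $u_{i,j}\to_1u_{i+1,j}$ for all $i,j$. Hence $\tau$ is a tiling, and $\tau(0,0)\in O$.
\item By (J1), $u_{0,0}\to_3u_{0,1}$.
\item By (J2) and induction on $j$, $u_{0,j}\to_3u_{j,j+1}$ for all $j$.
\item By (J3) and induction on $k$, $u_{0,j}\to_3u_{j,k}$ for all $k>j$.
\item By (J4) and induction on $i$, $u_{i,j}\to_3u_{j,k}$ for all $i$ and all $k>j$.
\end{itemize}
If there were a sequence $i_1<i_2<\cdots$ with $\tau(i_n,i_{n+1})\in M$ for all $n$, then $Q=\bigcup_nu_{i_n,i_{n+1}}$ would falsify (W). So $\tau$ is good.

For the second assertion, let $\tau$ be a good tiling. Take $\X_\tau$ with $G=\N^2$, and for each $j$ merge the following points into one $a$-cell:
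$$\{((i,j),\out_3):i\in\N\}\cup\{((j,k),\inn_3):k>j\}.$$
The $3$-links are now exactly $(i,j)\to_3(j,k)$ for $k>j$. As before, $\alpha$ holds at $((0,0),h)$ under the range $X$. Also as before, (H$_1$), (H$_2$) and (G), with $F$ for $q$, hold at every scenario $((z,h),V)$. So do (J1)--(J4), by ($*$) and the following table, in which $k>j$.
$$
\begin{array}{llll}
\toprule
&z&z_2&z_1\\
\midrule
\text{(J1)}&(0,0)&(0,0)&(0,1)\\
\text{(J2)}&(i,j)&(i,j+1)&(j+1,k+1)\\
\text{(J3)}&(i,j)&(i,j)&(j,k+1)\\
\text{(J4)}&(i,j)&(i+1,j)&(j,k)\\
\bottomrule
\end{array}
$$

Finally, suppose that (W), with $F$ for $q$, fails at some $((z,h),V)$. Consider the positions whose flag and $h$-point both lie in $V$. They form a nonempty set, each member of which has a tile in $M$ and a $3$-link to a member of the set. We obtain an infinite walk $(i_0,i_1)\to_3(i_1,i_2)\to_3\cdots$ through positions with tiles in $M$. Here $i_1<i_2<\cdots$, contradicting the goodness of $\tau$.

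Thus $\beta'(F)$ holds at all scenarios, and Proposition~\ref{pro:red}(3) applies.
\end{proof}

\subsection{Arbitrary evidence: the upper bound}

Call a formula \emph{$K$-free} if it contains no operator $K_i$. The truth of such a formula at $(x,U)$ does not depend on $U$.

\begin{lemma}\label{lem:ls}
If $\phi$ is not discoverable, then it is not discoverable over some countable model with a countable base. If the failure occurs in a relational model, the countable model can be taken relational.
\end{lemma}

\begin{proof}
Suppose that $(w,X)\models\phi$ and that no open $V\ni w$ has $(w,V)\models K_a\phi$. View the model as a two-sorted structure whose second sort consists of all open sets. Take a countable elementary substructure $(Y,\mathcal B)$ with $w\in Y$. The traces on $Y$ of the members of $\mathcal B$ form a base for a model on $Y$, which is relational if the original model is. By Section~\ref{app:fo}, each $y\in Y$ satisfies the same formulas at $(y,Y)$ in the new model as at $(y,X)$ in the old one. In particular, $(w,Y)\models\phi$.

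A \emph{block} is a class of the intersection of all the relations $\sim_i$. Blocks are open, and the block of each $y\in Y$ belongs to $\mathcal B$. Given an open $V\subseteq Y$, let $\mathcal V$ consist of the nonempty $W\in\mathcal B$ that lie within one block and satisfy $W\cap Y\subseteq V$. Put $V^*=\bigcup\mathcal V$. Since $\mathcal B$ is closed under intersections, $V^*\cap Y=V$. We claim that, for every formula $\theta$ and every $y\in V$,
$$(y,V)\models\theta\text{ in the new model}\quad\text{iff}\quad(y,V^*)\models\theta\text{ in the old model}.$$
Applied to $K_a\phi$ at $w$, this proves the lemma.

For $W\in\mathcal V$, every formula $K_i\eta$ is constant on $W$ under the range $V^*$. Let $\theta_W$ be obtained by replacing the outermost such subformulas of $\theta$ by their truth values there. Then $\theta_W$ is $K$-free, and since $W$ is open, it agrees with $\theta$ on $W$ under $V^*$.

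We prove the claim by induction. Variables and Boolean connectives are immediate.

For $\Box\theta$, choose $W\in\mathcal V$ containing $y$. In the old model, $\Box\theta$ holds at $(y,V^*)$ iff $\Box\theta_W$ holds at $y$. By the induction hypothesis and elementarity, $\theta$ under $V$ agrees with $\theta_W$ on $W\cap Y$ in the new model. So in the new model, $\Box\theta$ holds at $(y,V)$ iff $\Box\theta_W$ holds at $y$. The two models agree on $\Box\theta_W$ at $y$, again by elementarity.

For $K_i\theta$, a counterexample to $\theta$ in $V$ is also one in $V^*$, by the induction hypothesis. Conversely, suppose that $z\sim_iy$ and $(z,V^*)\not\models\theta$. Choose $W\in\mathcal V$ containing $z$. Then $W$ contains a point falsifying $\theta_W$, so by elementarity $W\cap Y$ contains such a point $z'$. Since $W$ lies within a block, $z'\sim_iy$. Moreover, $z'\in V$ and $(z',V^*)\not\models\theta$. The induction hypothesis gives $(z',V)\not\models\theta$.
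\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Hardness follows from Lemma~\ref{lem:good} and Proposition~\ref{pro:good}; the modal depth of $\phi_{\sigma',\beta'}$ does not depend on the marked system. By Lemma~\ref{lem:ls}, $\phi$ fails to be discoverable iff there exist a countable model with a countable base, and a point $w$ satisfying $\phi$, such that for every set $V$ of points, if $V$ is open and contains $w$ then $(w,V)\not\models K_a\phi$. The model can be coded by a subset of $\N$. Apart from the quantifiers over this code and over $V$, the condition is arithmetical, uniformly in $\phi$. So it is $\Sigma^1_2$. The same argument applies over relational models.
\end{proof}

\subsection{One agent}

\begin{proof}[Proof of Proposition \ref{pro:one}]
Truth at $(x,U)$ depends only on the part of $U$ in the $a$-cell of $x$, so we may assume there is one cell. Let $\Sigma$ be the finite set of $K$-free formulas obtained from subformulas of $\phi$ by replacing their outermost $K_a$-subformulas with $\top$ or $\bot$. The \emph{type} of a point is the set of members of $\Sigma$ true at it. For a set $\Theta$ of types, let $\psi_\Theta$ be a Boolean combination of members of $\Sigma$ saying that the type belongs to $\Theta$.

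Suppose $x\in V\subseteq U$ and $(x,V)\models K_a\phi$, and let $\Theta$ be the set of types occurring in $V$. Then $V\subseteq U^{\psi_\Theta}$, and the same types occur in these two sets. By induction, each subformula of $\phi$ is equivalent to the same member of $\Sigma$ under both ranges. Hence $(x,U^{\psi_\Theta})\models K_a\phi$.

Discoverability and learnability are therefore both equivalent to the validity of
$$\phi\to\bigvee_\Theta\big(\Box\psi_\Theta\wedge(K_a\phi)^{\psi_\Theta}\big).$$
Over all models this is a validity question in $\mathsf{S4}$ with the universal modality, and over relational models it is one in $\mathsf{S5}$. Both logics are decidable \cite{GP}.
\end{proof}

\end{document}
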